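\documentclass[11pt,reqno]{article}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{Definition}{Definition}[section]
\newtheorem{Remark}{Remark}[section]
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Corollary}{Corollary}[section]
\newtheorem{Assumption}{Assumption}[section]

\def\E{\mathbb{E}}
\def\P{\mathbb{P}}
\def\R{\mathbb{R}}
\def\X{\mathbb{X}}
\def\Ac{\mathcal{A}}
\def\Cc{\mathcal{C}}
\def\Fc{\mathcal{F}}
\def\Lc{\mathcal{L}}
\def\Sk{\mathfrak{S}}
\def\eps{\varepsilon}

\title{Equilibria of Time-inconsistent Stopping via Concavity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give short proofs of the theorems of Bayraktar, Wang and Zhou \cite{BWZ} on the stopping of a one-dimensional diffusion under a log sub-additive discount function $\delta$. We first show that a closed set is a weak equilibrium exactly when its value function dominates the payoff and is concave in the sense of classical optimal stopping with the constant rate $-\delta'(0)$. The characterization in \cite{BWZ} is this statement written in terms of derivatives. Next, we use a maximum principle to show that every optimal mild equilibrium is weak, with no regularity assumption on the stopping region and no smoothness assumption on the payoff. Finally, we derive the results on strong equilibria with the same two tools. Local times are not used.
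\end{abstract}

{\hypersetup{linkcolor=black}\tableofcontents}

\section{Introduction}

Let $X$ be a diffusion on an interval $\X$, let $f\geq0$ be a payoff function and let $\delta$ be a discount function. An agent who solves
\[
\sup_\tau\E^x[Z_\tau],\qquad\text{where } Z_t:=\delta(t)f(X_t)\ \text{ and }\ Z_\infty:=0,
\]
may later wish to revise her plan, unless $\delta$ is exponential. One therefore looks for a stopping region that none of her future selves wants to change. For a closed set $S\subset\X$ and a stopping time $\nu$, write
\[
\rho_S:=\inf\{t>0:X_t\in S\},\qquad \rho_S^\nu:=\inf\{t\geq\nu:X_t\in S\},\qquad J(x,S):=\E^x[Z_{\rho_S}].
\]
The first notion of equilibrium is due to \cite{HN}, and its optimal version is studied in \cite{HZ}.

\begin{Definition}
A closed set $S\subset\X$ is a mild equilibrium if $J(\cdot,S)\geq f$ on $\X$. It is an optimal mild equilibrium if, in addition, $J(\cdot,S)\geq J(\cdot,R)$ on $\X$ for every mild equilibrium $R$.
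\end{Definition}

In our setting $J(\cdot,S)=f$ on $S$ for every closed $S$, so mildness puts no constraint on the points where the agent stops. The next two notions, from \cite{CL} and \cite{BZZ} respectively, test these points against a short delay.

\begin{Definition}
A mild equilibrium $S$ is a weak equilibrium if
\begin{equation}\label{eq.weak}
\liminf_{\eps\searrow0}\frac{f(x)-\E^x[Z_{\rho_S^\eps}]}{\eps}\geq0,\quad\forall x\in S.
\end{equation}
It is a strong equilibrium if, for each $x\in S$, we have $f(x)\geq\E^x[Z_{\rho_S^\eps}]$ for all sufficiently small $\eps>0$.
\end{Definition}

These notions are compared in \cite{BZZ} for Markov chains and in \cite{BWZ} for one-dimensional diffusions. The latter paper characterizes weak equilibria by differential inequalities, proves that optimal mild equilibria are weak, and gives conditions for them to be strong. Its proofs apply It\^o's formula with local time to a time-dependent value function. They require tail bounds for exit times, asymptotics of the expected local time at both fixed times and exit times, and a separate treatment of each type of point of $S$.

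We work instead with the single function $J(\cdot,S)$ and the single rate $r:=-\delta'(0)$. The paper contains the following.
\begin{itemize}
\item A closed set $S$ is a weak equilibrium if and only if $J(\cdot,S)$ is an $r$-concave majorant of $f$ (Theorem \ref{thm.concave}). The reason is that, to first order, a delay at a point of $S$ is discounted at rate $r$. The characterization \cite[Theorem 3.1]{BWZ} follows by calculus (Theorem \ref{thm.diff}).
\item Every optimal mild equilibrium is weak (Theorem \ref{thm.optimal}). Indeed, if $J(\cdot,S)$ lies below one of its chords on an interval, then deleting that interval from $S$ gives a better mild equilibrium. This proves \cite[Theorem 4.1]{BWZ} for arbitrary closed sets and continuous payoffs, and shows that a weak equilibrium always exists.
\item The results on strong equilibria, \cite[Theorems 5.1 and 5.2]{BWZ}, follow from the same lemmas (Theorems \ref{thm.strong} and \ref{thm.essential}).
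\end{itemize}

Several ingredients come from earlier work. Generalized concavity is a classical tool of time-consistent stopping; see \cite{Dynkin,DK}. The bound $\delta(t)\geq e^{-rt}$ is used in \cite{BZZ}. An expansion similar to our Lemma \ref{lm.delay} appears in \cite[Lemma 3.7]{WZ}, where a weak equilibrium of a finite-horizon multidimensional problem is constructed by policy iteration. The idea of improving $S$ by deleting an interval is from \cite{BWZ}. Our maximum principle, Lemma \ref{lm.max}, develops the extremal-point arguments in the proofs of \cite[Theorem 2.2]{BZZ} and \cite[Proposition 4.1]{BWZ}. The proofs below rely only on textbook facts about diffusions, and no result on equilibria is quoted. Statement numbers refer to the arXiv versions of these papers.

Section \ref{sec.setup} gives the assumptions and three elementary lemmas. Section \ref{sec.weak} characterizes weak equilibria. Section \ref{sec.optimal} treats optimal mild equilibria, and Section \ref{sec.strong} treats strong ones.

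\section{Setup and Preliminary Results}\label{sec.setup}

The following three assumptions are in force throughout.

\begin{Assumption}\label{as.X}
The process $X$ takes values in an open interval $\X\subset\R$ and solves $dX_t=\mu(X_t)dt+\sigma(X_t)dW_t$, where $W$ is a Brownian motion, $\mu$ and $\sigma$ are Lipschitz, and $\sigma^2>0$ on $\X$.
\end{Assumption}

\begin{Assumption}\label{as.delta}
The function $\delta:[0,\infty)\to[0,1]$ is non-increasing and continuously differentiable, with $\delta(0)=1$, $\delta(t)<1$ for $t>0$, and $\delta(t+s)\geq\delta(t)\delta(s)$ for all $s,t\geq0$.
\end{Assumption}

\begin{Assumption}\label{as.f}
The function $f:\X\to[0,\infty)$ is continuous. For each $x\in\X$, we have $\lim_{t\to\infty}Z_t=0$ $\P^x$-a.s.\ and $\E^x[\sup_{t\geq0}Z_t]<\infty$.
\end{Assumption}

All three hold in \cite{BWZ}. (The interval $\X$ is necessarily open there, since $X$ immediately visits both sides of its starting point.) We set $\delta(\infty):=0$, and any product containing this factor is $0$.

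Let $r:=-\delta'(0)$. Since $\delta(t)\geq\delta(t/n)^n\to e^{-rt}$ as $n\to\infty$, we have $r>0$ and
\begin{equation}\label{eq.delta}
e^{-rt}\delta(s)\leq\delta(t)\delta(s)\leq\delta(t+s)\leq\delta(s),\quad\forall s,t\geq0.
\end{equation}
Define
\[
\Ac g:=\tfrac12\sigma^2g''+\mu g'-rg,
\]
and call $h\in\Cc^2(\X)$ \emph{harmonic} if $\Ac h=0$. By It\^o's formula, $e^{-rt}h(X_t)$ is then a local martingale. We write $I\Subset\X$ if $I$ is an open interval with compact closure in $\X$, and we put $\tau_I:=\inf\{t\geq0:X_t\notin I\}$. Besides the strong Markov property, we use these standard facts (see, e.g., \cite[Chapter II]{BS}).
\begin{itemize}
\item[(D1)] $\rho_{\{x\}}=0$ $\P^x$-a.s., and $\tau_I<\infty$ a.s.\ for $I\Subset\X$.
\item[(D2)] As $y\to x$, both $\rho_{\{x\}}$ and $\sup_{t\leq\rho_{\{x\}}}|X_t-x|$ tend to $0$ in $\P^y$-probability.
\item[(D3)] There are positive harmonic functions $\psi$ and $\varphi$ such that $F:=\psi/\varphi$ satisfies $F'>0$.
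\end{itemize}

Let $S$ be closed. By (D1), $\rho_S=\rho_S^0$ a.s., and $J(\cdot,S)=f$ on $S$. For a stopping time $\nu$, apply \eqref{eq.delta} with $t=\nu$ and $s=\rho_S^\nu-\nu$. The strong Markov property then gives
\begin{equation}\label{eq.sandwich}
\E^x[e^{-r\nu}J(X_\nu,S)]\leq\E^x[\delta(\nu)J(X_\nu,S)]\leq\E^x[Z_{\rho_S^\nu}]\leq\E^x[J(X_\nu,S)1_{\{\nu<\infty\}}].
\end{equation}
If $\nu\leq\rho_S$, then $\rho_S^\nu=\rho_S$ a.s., so the third expectation equals $J(x,S)$.

\begin{Lemma}\label{lm.cont}
For every closed $S$, the function $u:=J(\cdot,S)$ is continuous.
\end{Lemma}

\begin{proof}
Let $x\in(a,b)\Subset\X$ and $K:=(S\cap[a,b])\cup\{a,x,b\}$. The set $K$ is compact, and the restriction of $u$ to $K$ is continuous because $u=f$ on $S$. Starting from $y\in(a,b)$, we have $\nu:=\rho_K\leq\rho_S\wedge\rho_{\{x\}}$ and $X_\nu\in K$ a.s. By \eqref{eq.sandwich},
\[
\E^y[e^{-r\nu}u(X_\nu)]\leq u(y)\leq\E^y[u(X_\nu)].
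\]
By (D2), both bounds tend to $u(x)$ as $y\to x$.
\end{proof}

\begin{Lemma}\label{lm.test}
Let $u\geq0$ be continuous on $\X$. Suppose that $g$ is $\Cc^2$ near $x$, that $g\leq u$ near $x$, and that $g(x)=u(x)$. If $\nu$ is a stopping time with $\P^x(\nu>0)=1$, then
\[
\E^x[e^{-r(\eps\wedge\nu)}u(X_{\eps\wedge\nu})]\geq u(x)+\eps\Ac g(x)+o(\eps),\quad\text{as }\eps\searrow0.
\]
\end{Lemma}

\begin{proof}
Multiply $g$ by a smooth $[0,1]$-valued cutoff that equals $1$ near $x$. As $u\geq0$, we may thus assume that $g\in\Cc^2(\X)$ has compact support and $g\leq u$ on $\X$. By It\^o's formula, the left-hand side is at least $g(x)+\E^x[\int_0^{\eps\wedge\nu}e^{-rt}\Ac g(X_t)dt]$. Since $\Ac g$ is bounded and continuous, the last expectation is $\eps\Ac g(x)+o(\eps)$.
\end{proof}

Following \cite{Dynkin,DK}, we call $g:\X\to\R$ \emph{$r$-concave} if $G:=(g/\varphi)\circ F^{-1}$ is concave on the open interval $F(\X)$. We call $g$ \emph{piecewise $\Cc^2$} if for each $x\in\X$ there is $\eta>0$ such that $g$ is $\Cc^2$ on $[x-\eta,x]$ and on $[x,x+\eta]$. The notation $x\pm$ refers to one-sided derivatives.

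\begin{Lemma}\label{lm.concave}
Let $g:\X\to\R$ be continuous.
\begin{itemize}
\item[(a)] If $g$ is $r$-concave and $x\in\X$, then there is a harmonic $h\geq g$ with $h(x)=g(x)$.
\item[(b)] If $g$ is not $r$-concave, then there are a nonempty $I\Subset\X$ and a harmonic $h$ such that $h>g$ on $I$ and $h=g$ on $\partial I$.
\item[(c)] If $g$ is piecewise $\Cc^2$, then $g$ is $r$-concave if and only if $g'(x-)\geq g'(x+)$ and $\Ac g(x\pm)\leq0$ for all $x\in\X$.
\end{itemize}
\end{Lemma}

\begin{proof}
Under the correspondence $g=\varphi\cdot G(F)$, affine functions $G$ give harmonic functions $g$. For (a), take a supporting line of $G$. For (b), take a chord of $G$ that lies above $G$ somewhere, and restrict it to a connected component of the set where it does so. For (c), differentiate $g=\varphi\cdot G(F)$ and use $\Ac\varphi=\Ac\psi=0$ to get
\[
g'=\varphi'G(F)+\varphi F'G'(F)\quad\text{and}\quad\Ac g=\tfrac12\sigma^2\varphi(F')^2G''(F)
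\]
on either side of each point. The conditions in (c) therefore say that $G'$ has only downward jumps and that $G''\leq0$.
\end{proof}

One more assumption is needed to state the results that involve derivatives. A closed set $S$ is \emph{admissible} if for each $x\in\X$ there is $\eta>0$ such that each of $(x-\eta,x)$ and $(x,x+\eta)$ lies in $S$ or in $S^c$. This is equivalent to \cite[Definition 2.1]{BWZ}. Let
\[
V(t,x,S):=\E^x[\delta(t+\rho_S)f(X_{\rho_S})]\quad\text{and}\quad\Lc V:=V_t+\mu V_x+\tfrac12\sigma^2V_{xx}.
\]

\begin{Assumption}\label{as.reg}
The function $f$ is piecewise $\Cc^2$. If $S$ is admissible and $a<b$ are points of $\X$ with $(a,b)\subset S^c$, then $V(\cdot,\cdot,S)\in\Cc^{1,2}([0,\infty)\times[a,b])$.
\end{Assumption}

We impose Assumption \ref{as.reg} only where we say so. It implies that $J(\cdot,S)=V(0,\cdot,S)$ is piecewise $\Cc^2$ for admissible $S$.

\begin{Remark}
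Assumption \ref{as.reg} is also part of the hypotheses of \cite{BWZ}. That paper further assumes that $\sup_tZ_t$ has a finite moment of order greater than one, and that $V_x(t,x\pm,S)-V_x(0,x\pm,S)=o(\sqrt t)$. We need neither condition.
\end{Remark}

\section{Weak Equilibria are Characterized by Concavity}\label{sec.weak}

The main result of this section holds for every closed set.

\begin{Theorem}\label{thm.concave}
A closed set $S$ is a weak equilibrium if and only if $J(\cdot,S)\geq f$ and $J(\cdot,S)$ is $r$-concave.
\end{Theorem}

In terms of derivatives, it reads as follows.

\begin{Theorem}[{\cite[Theorem 3.1]{BWZ}}]\label{thm.diff}
Let Assumption \ref{as.reg} hold and let $S$ be admissible. Then $S$ is a weak equilibrium if and only if
\begin{align}
V(0,x,S)&\geq f(x),&&\forall x\notin S,\label{eq.c1}\\
V_x(0,x-,S)&\geq V_x(0,x+,S),&&\forall x\in S,\label{eq.c2}\\
\Lc V(0,x-,S)\vee\Lc V(0,x+,S)&\leq0,&&\forall x\in\X.\label{eq.c3}
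\end{align}
\end{Theorem}

Both theorems are proved in the next subsection. As in classical optimal stopping (see \cite{DK,Samee}), concavity implies smooth fit, which gives \cite[Corollary 3.1]{BWZ}.

\begin{Corollary}
Let $S$ be a weak equilibrium and $x\in S$. If $f'(x)$ exists, then $J(\cdot,S)$ is differentiable at $x$, with derivative $f'(x)$.
\end{Corollary}

\begin{proof}
By Theorem \ref{thm.concave} and Lemma \ref{lm.concave}(a), there is a harmonic $h$ with $f\leq J(\cdot,S)\leq h$ and $f(x)=h(x)$. Then $f'(x)=h'(x)$, and the claim follows by squeezing the difference quotients.
\end{proof}

\subsection{Proofs of Theorems \ref{thm.concave} and \ref{thm.diff}}

Fix a closed set $S$ and write $u:=J(\cdot,S)$. An agent who starts in $S$ and waits a short time is back in $S$ soon afterwards. Hence only the slope of $\delta$ at $0$ matters in \eqref{eq.weak}.

\begin{Lemma}\label{lm.delay}
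For $x\in S$, we have $\E^x[Z_{\rho_S^\eps}]=e^{-r\eps}\E^x[u(X_\eps)]+o(\eps)$ as $\eps\searrow0$.
\end{Lemma}

\begin{proof}
For $t\geq\eps$, set $D_\eps(t):=(\delta(t)-e^{-r\eps}\delta(t-\eps))/\eps$. By the Markov property at time $\eps$,
\begin{equation}\label{eq.error}
\frac1\eps\Big(\E^x[Z_{\rho_S^\eps}]-e^{-r\eps}\E^x[u(X_\eps)]\Big)=\E^x\big[D_\eps(\rho_S^\eps)f(X_{\rho_S^\eps})1_{\{\rho_S^\eps<\infty\}}\big].
\end{equation}
By \eqref{eq.delta}, $0\leq D_\eps(t)\leq\delta(t)(1-e^{-r\eps})/\eps\leq r\delta(t)$. So the integrand on the right lies between $0$ and $r\sup_tZ_t$. By the mean value theorem,
\[
D_\eps(t)=\frac{\delta(t)-\delta(t-\eps)}{\eps}+\delta(t-\eps)\frac{1-e^{-r\eps}}{\eps}\longrightarrow\delta'(0)+r=0,\quad\text{as }t\to0\text{ with }0<\eps\leq t.
\]
Since $\rho_S=0$ $\P^x$-a.s., the process visits $S$ at arbitrarily small positive times, and so $\rho_S^\eps\to0$ a.s. By dominated convergence, \eqref{eq.error} tends to $0$.
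\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{thm.concave}}]
\emph{Sufficiency.} Suppose that $u\geq f$ and that $u$ is $r$-concave. Given $x\in S$, take a harmonic $h\geq u$ with $h(x)=u(x)=f(x)$. The local martingale $e^{-rt}h(X_t)$ is non-negative, so $e^{-r\eps}\E^x[h(X_\eps)]\leq f(x)$. By Lemma \ref{lm.delay},
\begin{equation}\label{eq.loss}
f(x)-\E^x[Z_{\rho_S^\eps}]\geq e^{-r\eps}\E^x[(h-u)(X_\eps)]+o(\eps).
\end{equation}
As $h\geq u$, this gives \eqref{eq.weak}.

\emph{Necessity.} Let $S$ be a weak equilibrium. Then $u\geq f$ by definition. Suppose $u$ is not $r$-concave, and take $I$ and $h$ from Lemma \ref{lm.concave}(b). The maximum $m>0$ of $h-u$ over $\overline I$ is attained at some $x\in I$. The function $g:=h-m$ touches $u$ from below at $x$, and $\Ac g=rm>0$. If $x\in S$, then Lemma \ref{lm.delay} and Lemma \ref{lm.test} with $\nu=\infty$ give
\[
\E^x[Z_{\rho_S^\eps}]\geq f(x)+rm\eps+o(\eps),
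\]
contrary to \eqref{eq.weak}. If $x\notin S$, then \eqref{eq.sandwich} and Lemma \ref{lm.test} with $\nu=\rho_S$ give
\[
u(x)\geq\E^x[e^{-r(\eps\wedge\rho_S)}u(X_{\eps\wedge\rho_S})]\geq u(x)+rm\eps+o(\eps),
\]
which is impossible.
\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{thm.diff}}]
Condition \eqref{eq.c1} says that $u\geq f$. By Theorem \ref{thm.concave}, it remains to match \eqref{eq.c2}--\eqref{eq.c3} with the conditions of Lemma \ref{lm.concave}(c) for $u$.

For $x\in S$ we have $V(t,x,S)=\delta(t)u(x)$, so $V_t(0,x,S)=-ru(x)$ and
\begin{equation}\label{eq.LA}
\Lc V(0,x\pm,S)=\Ac u(x\pm),\quad\forall x\in S.
\end{equation}
Thus the two sets of conditions coincide on $S$.

Off $S$, both hold automatically. Indeed, let $x\notin S$. Then $V$ is $\Cc^{1,2}$ near $(0,x)$, and $V(t\wedge\rho_S,X_{t\wedge\rho_S},S)=\E^x[Z_{\rho_S}\mid\Fc_{t\wedge\rho_S}]$ is a martingale. Its drift at $t=0$ must vanish, so $\Lc V(0,x,S)=0$ by It\^o's formula. Moreover, \eqref{eq.delta} gives $V(t,x,S)\geq e^{-rt}u(x)$, with equality at $t=0$. Hence $V_t(0,x,S)\geq-ru(x)$, and $\Ac u(x)\leq\Lc V(0,x,S)=0$.
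\end{proof}

\section{Every Optimal Mild Equilibrium is Weak}\label{sec.optimal}

The next theorem contains \cite[Theorem 4.1]{BWZ}, where $S$ is admissible and Assumption \ref{as.reg} holds.

\begin{Theorem}\label{thm.optimal}
Every optimal mild equilibrium is a weak equilibrium.
\end{Theorem}

Let $S^*$ be the intersection of all mild equilibria. (There is at least one, namely $\X$.) The optimality of $S^*$ is due to \cite{HZ}. We include a proof, since it follows at once from our maximum principle.

\begin{Corollary}\label{cor.exist}
The set $S^*$ is an optimal mild equilibrium, and hence a weak equilibrium.
\end{Corollary}

\subsection{Proofs of Theorem \ref{thm.optimal} and Corollary \ref{cor.exist}}

If $R$ is a mild equilibrium, then $f\leq J(\cdot,R)$ and \eqref{eq.sandwich} give
\begin{equation}\label{eq.early}
\E^x[Z_\tau]\leq\E^x[\delta(\tau)J(X_\tau,R)]\leq J(x,R)\quad\text{for all stopping times }\tau\leq\rho_R.
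\end{equation}
In particular, $J(\cdot,S)\leq J(\cdot,R)$ for every closed $S\supset R$, as observed in \cite{HZ,BZZ}. To improve on $S$, we thus need a way to check that a subset of $S$ is mild.

\begin{Lemma}\label{lm.max}
If a closed set $R$ is not a mild equilibrium, then there are $x\notin R$ and $m>0$ such that
\begin{equation}\label{eq.max}
\E^x[Z_\tau]\leq f(x)-m\,\E^x[1-\delta(\tau)]\quad\text{for all stopping times }\tau\leq\rho_R.
\end{equation}
Consequently, $R$ is a mild equilibrium if for each $x\notin R$ there is a stopping time $\tau$ with $0<\tau\leq\rho_R$ $\P^x$-a.s.\ and $\E^x[Z_\tau]\geq f(x)$.
\end{Lemma}

\begin{proof}
We maximize $f-J(\cdot,R)$, after subtracting a penalty that ensures the maximum is attained. Pick $x_0$ with $f(x_0)>J(x_0,R)$. For $I\Subset\X$, let
\[
B(y):=\E^y\Big[\sup_{t\geq\tau_I}Z_t\Big].
\]
As $I$ increases to $\X$, we have $\tau_I\to\infty$, so $B(x_0)\to0$ by Assumption \ref{as.f}. Fix $I$ so large that $g:=f-J(\cdot,R)-B$ is positive at $x_0$.

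The first time at or after $\tau$ at which $X$ is outside $I$ is at least $\tau_I$. So \eqref{eq.delta} and the strong Markov property give
\begin{equation}\label{eq.B}
\E^y[\delta(\tau)B(X_\tau)]\leq B(y)\quad\text{for all }y\in\X\text{ and all stopping times }\tau.
\end{equation}
In particular, $B(y)\geq\E^y[\delta(\rho_{\{z\}})]B(z)$ for all $y,z\in\X$, so $B$ is lower semicontinuous by (D2). By Lemma \ref{lm.cont}, $g$ is upper semicontinuous. Also, $g\leq0$ on $R$, where $f=J(\cdot,R)$, and $g\leq0$ outside $I$, where $f\leq B$. Therefore $g$ attains its maximum $m>0$ over $\X$ at some $x\notin R$.

Now $f\leq J(\cdot,R)+B+m$ on $\X$, with equality at $x$. For $\tau\leq\rho_R$, evaluate this at $X_\tau$, multiply by $\delta(\tau)$ and take expectations. By \eqref{eq.sandwich} and \eqref{eq.B},
\[
\E^x[Z_\tau]\leq J(x,R)+B(x)+m\,\E^x[\delta(\tau)]=f(x)-m\,\E^x[1-\delta(\tau)].
\]
The last assertion of the lemma holds because $\delta(\tau)<1$ when $\tau>0$.
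\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{thm.optimal}}]
Let $S$ be an optimal mild equilibrium. By Theorem \ref{thm.concave}, we must show that $u:=J(\cdot,S)$ is $r$-concave. Suppose it is not, and take $I$ and $h$ from Lemma \ref{lm.concave}(b). Set
\[
R:=S\setminus I\quad\text{and}\quad\tau:=\rho_S^{\tau_I}.
\]
Then $R$ is closed and $\tau\leq\rho_R$. For $x\in I$ we have $\tau>0$. Since $u=h$ on $\partial I$, \eqref{eq.sandwich} and optional sampling give
\begin{equation}\label{eq.gain}
\E^x[Z_\tau]\geq\E^x[e^{-r\tau_I}h(X_{\tau_I})]=h(x)>u(x)\geq f(x),\quad\forall x\in I.
\end{equation}
For $x\notin S\cup I$ we have $\tau=\rho_S>0$ and $\E^x[Z_\tau]=u(x)\geq f(x)$. By Lemma \ref{lm.max}, $R$ is a mild equilibrium. But \eqref{eq.early} and \eqref{eq.gain} then show that $J(\cdot,R)>u$ on $I$, contrary to the optimality of $S$.
\end{proof}

\begin{proof}[{\bf Proof of Corollary \ref{cor.exist}}]
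The set $S^*$ is closed. Given $x\notin S^*$, choose a mild equilibrium $S$ with $x\notin S$. Then $0<\rho_S\leq\rho_{S^*}$ $\P^x$-a.s.\ and $\E^x[Z_{\rho_S}]\geq f(x)$. So $S^*$ is mild by Lemma \ref{lm.max}, optimal by \eqref{eq.early}, and weak by Theorem \ref{thm.optimal}.
\end{proof}

\section{When Equilibria are Strong}\label{sec.strong}

Let $S$ be a closed set for which $u:=J(\cdot,S)$ is piecewise $\Cc^2$, and define
\[
\Sk_S:=\{x\in S:\ u'(x-)>u'(x+)\ \text{ or }\ \Ac u(x-)\wedge\Ac u(x+)<0\}.
\]
In \cite{BWZ} this set is defined for admissible $S$ under Assumption \ref{as.reg}. In that case $u$ is piecewise $\Cc^2$, and the two definitions agree by \eqref{eq.LA}. The next two results therefore contain \cite[Theorems 5.1 and 5.2]{BWZ}.

\begin{Theorem}\label{thm.strong}
Let $S$ be a weak equilibrium with $J(\cdot,S)$ piecewise $\Cc^2$. If $S=\Sk_S$, then $S$ is a strong equilibrium.
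\end{Theorem}

\begin{Theorem}\label{thm.essential}
Let $S$ be an optimal mild equilibrium with $J(\cdot,S)$ piecewise $\Cc^2$.
\begin{itemize}
\item[(a)] The closure $\overline{\Sk_S}$ is an optimal mild equilibrium. If $\Sk_S$ is closed, then it is a strong equilibrium.
\item[(b)] If $S=S^*$, then $\overline{\Sk_{S^*}}=S^*$. In particular, $S^*$ is then strong whenever $\Sk_{S^*}$ is closed.
\end{itemize}
\end{Theorem}

\subsection{Proofs of Theorems \ref{thm.strong} and \ref{thm.essential}}

For the first theorem we keep the non-negative term that was discarded from \eqref{eq.loss}.

\begin{proof}[{\bf Proof of Theorem \ref{thm.strong}}]
Fix $x\in S=\Sk_S$. Take $h$ as in \eqref{eq.loss} and put $q:=h-u$, so that $q\geq0=q(x)$. If $q'(x-)=q'(x+)=0$, then $u'(x-)=u'(x+)$, and so $\frac12\sigma^2(x)q''(x\pm)=-\Ac u(x\pm)$ is positive for at least one choice of sign. Otherwise $q$ grows at least linearly on one side of $x$. In both cases there is $c>0$ such that $q(y)\geq c(y-x)^2$ on a one-sided neighborhood of $x$. With the sign corresponding to that side,
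\[
\E^x[q(X_\eps)]\geq c\,\eps\,\P^x\Big(1\leq\pm\frac{X_\eps-x}{\sqrt\eps}\leq2\Big)\quad\text{for small }\eps>0.
\]
The coefficients are Lipschitz and $\E^x[|X_t-x|^2]=O(t)$, so
\[
X_\eps-x-\sigma(x)W_\eps=\int_0^\eps\mu(X_t)dt+\int_0^\eps(\sigma(X_t)-\sigma(x))dW_t
\]
has $L^2$ norm $O(\eps)$. Hence $(X_\eps-x)/\sqrt\eps$ converges in law to $N(0,\sigma^2(x))$, and the probability above has a positive limit. By \eqref{eq.loss}, $f(x)>\E^x[Z_{\rho_S^\eps}]$ for all small $\eps>0$.
\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{thm.essential}}]
By Theorems \ref{thm.optimal} and \ref{thm.concave}, $u:=J(\cdot,S)$ is $r$-concave. Let $R:=\overline{\Sk_S}\subset S$. Suppose $R$ is not mild, and take $x\notin R$ and $m>0$ from Lemma \ref{lm.max}. If $x\notin S$, then \eqref{eq.max} with $\tau=\rho_S$ gives $u(x)<f(x)$, which is false. So $x\in S\setminus\Sk_S$. By Lemma \ref{lm.concave}(c), $u'(x-)=u'(x+)$ and $\Ac u(x\pm)=0$. Thus $u$ is $\Cc^2$ near $x$, with $\Ac u(x)=0$.

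Let $\tau:=\rho_S^{\eps\wedge\rho_R}\leq\rho_R$. By \eqref{eq.sandwich} and Lemma \ref{lm.test} with $g=u$ and $\nu=\rho_R$,
\[
\E^x[Z_\tau]\geq f(x)+o(\eps).
\]
On the other hand, $\tau\geq\eps$ on $\{\rho_R\geq\eps\}$, so \eqref{eq.max} gives
\[
\E^x[Z_\tau]\leq f(x)-m(1-\delta(\eps))\,\P^x(\rho_R\geq\eps)=f(x)-mr\eps+o(\eps).
\]
This contradiction shows that $R$ is mild.

(a) We have $J(\cdot,R)\geq u$ by \eqref{eq.early}, and the reverse inequality by the optimality of $S$. So $R$ is an optimal mild equilibrium with $J(\cdot,R)=u$, and it is weak by Theorem \ref{thm.optimal}. If $\Sk_S$ is closed, then $\Sk_R=R\cap\Sk_S=R$, and $R$ is strong by Theorem \ref{thm.strong}.

(b) If $S=S^*$, then $R$ is a mild equilibrium contained in $S^*$, so $R=S^*$. The last claim follows from (a).
\end{proof}

\end{document}
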